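\documentclass{article}
\usepackage{amsmath, latexsym, amsfonts, amssymb, amsthm}

\newtheorem{lemme}{Lemma}[section]
\newtheorem{theoreme}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollaire}{Corollary}[section]

\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\supp}{{\rm supp}}
\newcommand{\Ent}{{\rm Ent}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\1}{\mathbf{1}}
\numberwithin{equation}{section}

\title{Quantiles of a free convolution and eigenvalues of\\ arbitrary deformations of Wigner matrices:\\ optimal rates and optimal moment conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M_N=\frac{1}{\sqrt N}W_N+A_N$, where $W_N$ is a real or complex Wigner matrix and $A_N$ is an arbitrary deterministic Hermitian matrix. We prove that each eigenvalue of $M_N$ lies within $O(N^{-1/2})$, in probability, of the corresponding quantile of the free convolution of the spectral measure of $A_N$ with the semicircular distribution. The bound is uniform in the dimension, in the rank of the eigenvalue and in $A_N$, and it has no logarithmic factor. For identically distributed entries, it holds if and only if the fourth moment is finite. For sub-Gaussian entries the deviation has a Gaussian tail, so that all the eigenvalues are simultaneously located up to $\sqrt{\log N/N}$, which is optimal. We also determine the optimal exponents under a moment of order $p\geq4$; they are different in probability and almost surely. As a consequence, the theorem of Capitaine, Donati-Martin, F\'eral and F\'evrier on spiked deformations holds under a fourth moment, with any number $o(N)$ of spikes and no bound on $\Vert A_N\Vert$.
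\end{abstract}

\section{Introduction}

Let $W_N$ be a Wigner matrix whose entries have variance one, and let $A_N$ be a deterministic Hermitian matrix with spectral measure $\mu_{A_N}$. It has been known since the works of L.~Pastur \cite{Pas} and D.~Voiculescu \cite{Voi} that the spectral measure of $M_N=W_N/\sqrt N+A_N$ is close to the free convolution
$$\tilde\mu_N=\mu_{sc}\boxplus\mu_{A_N},$$
where $\mu_{sc}$ is the semicircular distribution on $[-2,2]$. Weak convergence does not locate individual eigenvalues: a perturbation of rank one can already detach an eigenvalue from the bulk \cite{Pec,CDF}.

Outliers of perturbations of full rank were first described by M.~Capitaine, C.~Donati-Martin, D.~F\'eral and M.~F\'evrier \cite{CDFF}. They assume that $\mu_{A_N}$ tends to a compactly supported measure $\nu$, and that the eigenvalues of $A_N$ approach $\supp(\nu)$ uniformly, apart from a fixed finite family of spikes. Their Theorem 8.1 gives the almost sure limit of the eigenvalues attached to a spike $\theta$. With
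$$H_\nu(u)=u+\int\frac{d\nu(x)}{u-x},$$
the limit is $H_\nu(\theta)$ if $H'_\nu(\theta)>0$, and otherwise it is an edge or a quantile of $\mu_{sc}\boxplus\nu$. Their entries are complex, with a symmetric law satisfying a Poincar\'e inequality, and they suggest that a fourth moment should suffice.

Much has been proved since. S.~Belinschi and M.~Capitaine \cite{BC} showed under a fourth moment condition that there is eventually no eigenvalue at a fixed distance from $\supp(\tilde\mu_N)$. They assume that $\Vert A_N\Vert$ is bounded and that the entries have independent real and imaginary parts of equal variance, and they give no rate. For arbitrary $A_N$, the best bounds we know come from general matrix concentration inequalities. For a deformed GUE matrix, the results of A.~Bandeira, M.~Boedihardjo, G.~Cipolloni, D.~Schr\"oder and R.~van Handel \cite{BBH,BCSH} bound the Hausdorff distance between the spectrum and $\supp(\tilde\mu_N)$ by $CN^{-1/4}(\log N)^{3/4}$. The universality theorem of T.~Brailovskaya and R.~van Handel \cite{BH} extends this to bounded entries, with an error $CN^{-1/6}(\log N)^{2/3}$. For the GUE and bounded $A_N$, F.~Parraud \cite{Par} showed that the spectrum lies in an $N^{-1/2+\epsilon}$-neighborhood of $\supp(\tilde\mu_N)$. All these works cover models far more general than ours.

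Local laws give finer information when all moments are finite and the deformation has finite rank or satisfies regularity assumptions \cite{KY1,KY2,AEKS}. Without regularity, J.~Huang and B.~Landon \cite{HL} locate the eigenvalues of the Gaussian models up to a polylogarithmic error on their \emph{rank}. G.~Cipolloni, L.~Erd\H os and J.~Henheik \cite{CEH} recently obtained local laws for general deformations of Wigner matrices, on scales above the local spacing. An estimate with an error on the rank does not, however, locate an isolated eigenvalue. Finally, Talagrand's inequality shows for bounded entries that the $k$-th eigenvalue concentrates around its median, but the resulting bounds deteriorate with $k$ \cite{AKV,Mec}.

In this paper we find the optimal estimate that is valid for all deformations and all eigenvalues. The model is $M_N=W_N/\sqrt N+A_N$, $N\geq2$, where:
\begin{itemize}
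\item $W_N$ is a \emph{Wigner matrix}. This means that it is Hermitian, that its entries $W_e$, $e=(i,j)$, $i\leq j$, are independent and centered, and that $\E|W_{ij}|^2=1$ for $i<j$ and $\E W_{ii}^2\leq2$. The entries may be real or complex, and their real and imaginary parts may be dependent.
\item $A_N$ is any deterministic Hermitian matrix.
\end{itemize}
A variance $\sigma^2\neq1$ is obtained by scaling. Let $\lambda_1\geq\cdots\geq\lambda_N$ denote ordered eigenvalues, let $q_N(\alpha)=\inf\{x:\ \tilde\mu_N(]x,\infty[)\leq\alpha\}$, and set
$$D_k=\sup_{\frac{k-1}N<\alpha<\frac kN}|\lambda_k(M_N)-q_N(\alpha)|,\qquad \Delta_N=\max_{1\leq k\leq N}D_k .$$
Thus $\Delta_N$ is the $\infty$-Wasserstein distance between $\mu_{M_N}$ and $\tilde\mu_N$. It dominates the Hausdorff distance between their supports, and it determines the number of eigenvalues on each side of any gap longer than $2\Delta_N$. A bound on $\Delta_N$ therefore contains both the inclusion of the spectrum and the exact separation phenomenon of \cite{CDFF}.

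Our main result is Theorem \ref{main}. It states that, with a universal constant $C$,
$$\PP(\sqrt N D_k>t)\leq C\max_e\E\big[|W_e|^4\min(1,|W_e|/t)\big],$$
and that $\PP(\sqrt ND_k>t)\leq Ce^{-ct^2}$ for sub-Gaussian entries. When the off-diagonal entries are copies of one variable $\xi$, we deduce the following equivalences (Theorem \ref{iff}):
\begin{center}
\begin{tabular}{l|l}
for all deformations & if and only if\\ \hline
$\Delta_N\to0$ in probability & $y^4\,\PP(|\xi|>y)\to0$\\
$\sqrt ND_k$ is tight & $\E|\xi|^4<\infty$\\
$\Delta_N=o(N^{2/p-1/2})$ a.s. \ $(p\geq4)$ & $\E|\xi|^p<\infty$\\
$\Delta_N=O(\sqrt{\log N/N})$ a.s. & $\xi$ is sub-Gaussian
\end{tabular}
\end{center}
In probability, the optimal exponent under a moment of order $p$ is $\frac1{p-2}-\frac12$ instead of $\frac2p-\frac12$ (Theorem \ref{poly} and Proposition \ref{lower}). The application to spikes is Theorem \ref{spikes}. Optimality always refers to bounds that are uniform in $A_N$. We do not recover the smaller scales $N^{-1}$ and $N^{-2/3}$ which local laws give in a regular bulk or at a regular edge.

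The proof uses no stability analysis of the subordination equation. It rests on two facts.
\begin{enumerate}
\item Along a matrix Brownian motion, each root of the conditional expectation of the characteristic polynomial is a martingale, up to a total drift of at most $4/\sqrt N$. The roots of the expected characteristic polynomial are within $3/\sqrt N$ of the quantiles of $\tilde\mu_N$.
\item The indicator of the event $\{\lambda_k\leq x\}$ has a smooth substitute whose derivatives obey bounds that involve neither $N$ nor $A_N$. They depend only on the sum of the squared moduli of the diagonal entries of one resolvent, and a cutoff on this sum obeys the same bounds.
\end{enumerate}
Several tools are borrowed. Expected characteristic polynomials go back to Godsil and Gutman \cite{GG}. Ours is a finite free convolution in the sense of Marcus, Spielman and Srivastava \cite{MSS}, and the weak convergence of finite free convolutions to free convolutions is known \cite{AP}. Smoothed counting functions are a standard device in comparison arguments \cite{EYY}. We use Lindeberg's method in the interpolated form of Knowles and Yin \cite{KY2}, and the entropy method \cite{BLM}.

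Section \ref{secfree} deals with free convolution and with the expected characteristic polynomial, and Section \ref{secgauss} with Gaussian entries. The smooth indicator is built in Section \ref{sectheta} and applied to general entries in Section \ref{seccomp}. The main estimates and their optimality are proved in Section \ref{secmain}, and the limit theorems in Section \ref{secconv}. An Appendix contains the estimates on derivatives.

We use the following notations.
\begin{itemize}
\item[-] $\Vert\cdot\Vert$, $\Vert\cdot\Vert_2$ and $\Vert\cdot\Vert_1$ are the operator, Hilbert--Schmidt and trace norms, and the $E_{ij}$ are the matrix units.
\item[-] For $e=(i,j)$ with $i<j$ and $w\in\C$, $V_e(w)=wE_{ij}+\bar wE_{ji}$. For $e=(i,i)$ and $w\in\R$, $V_e(w)=wE_{ii}$.
\item[-] For a function $F$ of a Hermitian matrix,
$$|\partial_e^lF(B)|=\sup_{|w|=1}\Big|\frac{d^l}{ds^l}F(B+sV_e(w))_{|s=0}\Big|.$$
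By polarization, this controls all the derivatives of order $l$ in $\Re w,\Im w$.
\item[-] $C$ and $c$ are positive constants which may change from line to line. They never depend on $N$, $A_N$, $k$ or $t$.
\end{itemize}

\section{Free convolution and expected characteristic polynomial}\label{secfree}

\subsection{Known facts on the free convolution}

Free convolution is weakly continuous \cite{BV}. If $W_N$ is a GUE matrix, $\sup_N\Vert A_N\Vert<\infty$ and $\mu_{A_N}\to\nu$, then $\mu_{M_N}\to\mu_{sc}\boxplus\nu$ almost surely \cite{AGZ}. For a compactly supported probability measure $\nu$, set
$$\mathcal O_\nu=\{u\in\R\setminus\supp(\nu):\ H_\nu'(u)>0\}.$$
The next statement comes from \cite{Bia} and \cite[Propositions 2.2 and 2.3]{CDFF}.

\begin{proposition}\label{biane}
The measure $\mu_{sc}\boxplus\nu$ is absolutely continuous and compactly supported, and the complement of its support is $H_\nu(\mathcal O_\nu)$. If $\nu$ has finite support, then
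\begin{equation}\label{mass}
(\mu_{sc}\boxplus\nu)(]H_\nu(u),\infty[)=\nu(]u,\infty[)\qquad\text{for all }u\in\mathcal O_\nu .
\end{equation}
\end{proposition}

\subsection{Roots under the heat flow}

For $a\in\R^n$ and $\tau\geq0$, let
$$P(x)=P(x;a,\tau)=e^{-\tau\partial_x^2/2}\prod_{l=1}^n(x-a_l).$$
We write $P_l=-\partial P/\partial a_l$ for the polynomial of the list $a$ with $a_l$ deleted, and $P_{ll'}$ for that with $a_l$ and $a_{l'}$ deleted.

\begin{lemme}\label{roots}
For $\tau>0$, $P$ has $n$ simple real roots $y_1(a,\tau)>\cdots>y_n(a,\tau)$. Let $y$ be one of them, and let $K_l=\partial y/\partial a_l=P_l(y)/P'(y)$. Then:
\begin{itemize}
\item[(i)] $K_l>0$ and $\sum_lK_l=1$;
\item[(ii)] $|\partial^2y/\partial a_l^2|\leq2\tau^{-1/2}K_l^{3/2}$;
\item[(iii)] if $a_l=a_{l'}$ with $l\neq l'$, then $|P_{ll'}(y)/P'(y)|\leq\tau^{-1/2}K_l$.
\end{itemize}
\end{lemme}

\noindent{\bf Proof of Lemma \ref{roots}:}
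Commuting the exponential with $x-a_l$ gives $P=(x-a_l-\tau\partial_x)P_l$. By induction, $P_l$ has $n-1$ simple real roots $\zeta_j$, and they do not depend on $a_l$. Thus
$$\frac{P(x)}{P_l(x)}=\phi(x)-a_l,\qquad \phi(x)=x-\tau\sum_j\frac1{x-\zeta_j}.$$
The function $\phi$ increases from $-\infty$ to $+\infty$ on each of the $n$ intervals cut out by the $\zeta_j$. This yields $n$ simple roots, which solve $\phi(y)=a_l$. Hence $K_l=1/\phi'(y)>0$. Translating all the $a_l$ translates $y$, so $\sum K_l=1$.

Next, $\partial^2y/\partial a_l^2=-\phi''(y)K_l^3$, and (ii) follows from
$$|\phi''(y)|\leq2\tau\Big(\sum_j(y-\zeta_j)^{-2}\Big)^{3/2}\leq2\tau^{-1/2}\phi'(y)^{3/2}.$$

For (iii) we may assume $P_{ll'}(y)\neq0$. The function $\psi=P_l/P_{ll'}=x-a_l-\tau P_{ll'}'/P_{ll'}$ satisfies $\psi'\geq1$, and
$$P=(x-a_l-\tau\partial_x)(\psi P_{ll'})=(\psi^2-\tau\psi')P_{ll'}.$$
Therefore $\psi(y)^2\geq\tau$, which is (iii). $\Box$

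\begin{lemme}\label{double}
Let $(a,a)\in\R^{2n}$ be the list $a\in\R^n$ repeated twice. For $1\leq j\leq2n$,
$$\big|y_j\big((a,a),\tfrac1{2n}\big)-y_{\lceil j/2\rceil}\big(a,\tfrac1n\big)\big|\leq\frac1{\sqrt{2n}}.$$
\end{lemme}

\noindent{\bf Proof of Lemma \ref{double}:}
For $0\leq s\leq1$, let $p_s=P(\cdot\,;a,s/n)$, with roots $a_l(s)$. Put $\tau_s=(1-s)/(2n)$ and
$$\mathcal P_s=e^{-\tau_s\partial_x^2/2}p_s^2=P(\cdot\,;(a(s),a(s)),\tau_s).$$
The $j$-th root $Y(s)$ of $\mathcal P_s$ joins continuously the two numbers to be compared. We have
$$\partial_s\mathcal P_s=e^{-\tau_s\partial_x^2/2}\Big(\frac{(p_s^2)''}{4n}-\frac{p_sp_s''}{n}\Big)
=\frac1{2n}\,e^{-\tau_s\partial_x^2/2}\sum_{l=1}^n\frac{p_s^2}{(x-a_l(s))^2}=\frac1{2n}\sum_{l=1}^n(\mathcal P_s)_{l,l+n}.$$
By symmetry, $\sum_{l\leq n}K_l=1/2$ for the doubled list. Lemma \ref{roots} (iii) gives $|Y'(s)|\leq1/(4n\sqrt{\tau_s})$ for $s<1$, and the integral of this bound is $1/\sqrt{2n}$. $\Box$

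\medskip
For a Hermitian matrix $M$, we write $P(x;M,\tau)$ and $y_k(M,\tau)$ when $a$ is the list of eigenvalues of $M$. For $\tau>0$, $y_k$ is smooth in $(M,\tau)$, since it is a simple root. From now on,
$$y_k=y_k(A_N,1/N).$$
These are the roots of $\E\det(x-M_N)$, although we shall not need this interpretation.

\section{The Gaussian case}\label{secgauss}

We call a Wigner matrix \emph{Gaussian} if each entry is a Gaussian vector of $\R^2$, possibly degenerate.

\begin{proposition}\label{gauss}
If $W_N$ is Gaussian, then for all $k$ and $t\geq0$,
$$\PP\big(\sqrt N|\lambda_k(M_N)-y_k|>4+t\big)\leq2e^{-t^2/4}.$$
\end{proposition}

\noindent{\bf Proof of Proposition \ref{gauss}:}
Diagonalizing the covariance of each entry, we write
\begin{equation}\label{series}
W_N=\sum_ug_uU_u ,
\end{equation}
where the $g_u$ are independent standard Gaussian variables and the $U_u$ are pairwise orthogonal matrices of the form $V_e(w)$, with $\Vert U_u\Vert_2^2\leq2$. Let $\partial_U$ be the derivative in the direction $U$, and let $\mathcal L=\sum_u\partial_{U_u}^2$.

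The determinant $\det(x-M)$ is affine in each diagonal entry. For $i<j$, its second derivative in the direction $V_{(i,j)}(w)$ is $-2|w|^2$ times the principal minor with $i$ and $j$ deleted. Since $\E|W_{ij}|^2=1$, we get $\mathcal L\det(x-M)=-\partial_x^2\det(x-M)$, and so $\mathcal LP=2\partial_\tau P$. Differentiating the identity $P(y;M,\tau)=0$, where $y=y_k(M,\tau)$, now gives
$$\mathcal Ly-2\partial_\tau y=\sum_u\ell(U_u)\tilde\ell(U_u),\qquad
\ell(U)=\partial_Uy,\quad\tilde\ell(U)=-\frac{2(\partial_UP')(y)+P''(y)\,\partial_Uy}{P'(y)}.$$

We estimate these two linear forms in an eigenbasis of $M$. There $\partial_UP=-\sum_lU_{ll}P_l$, so that $\ell(U)=\sum_lK_lU_{ll}$ and $\tilde\ell(U)=\sum_lc_lU_{ll}$ for some real $c_l$. As $P$ is affine in $a_l$, we have $K_lc_l=\partial^2y/\partial a_l^2$. Lemma \ref{roots} yields $c_l^2\leq4K_l/\tau$. The Hilbert--Schmidt norms of $\ell$ and $\tilde\ell$ are thus at most $1$ and $2/\sqrt\tau$. By Bessel's inequality,
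$$\sum_u\ell(U_u)^2\leq2,\qquad|\mathcal Ly-2\partial_\tau y|\leq4/\sqrt\tau .$$

Let $M(s)=A_N+N^{-1/2}\sum_u\beta_u(s)U_u$, where the $\beta_u$ are independent Brownian motions. The process $y_k(M(s),(1-s)/N)$ is continuous on $[0,1]$. It starts at $y_k$ and ends at $\lambda_k(M(1))$, which has the law of $\lambda_k(M_N)$. By It\^o's formula on $[0,1[$, its martingale part has quadratic variation at most $2/N$, and its total drift is at most
$$\int_0^1\frac1{2N}\,\frac{4\sqrt N}{\sqrt{1-s}}\,ds=\frac4{\sqrt N}.$$
The exponential martingale inequality concludes the proof. $\Box$

\begin{corollaire}\label{quant}
For $\frac{k-1}N<\alpha<\frac kN$, we have $|y_k-q_N(\alpha)|\leq(1+\sqrt2)/\sqrt N$.
\end{corollaire}

\noindent{\bf Proof of Corollary \ref{quant}:}
For $n=2^jN$, let $Y_j=y_{\lceil n\alpha\rceil}(A_N\otimes I_{2^j},1/n)$, so that $Y_0=y_k$. By Lemma \ref{double},
$$|Y_j-Y_0|\leq\sum_{i\geq1}(2^iN)^{-1/2}=(1+\sqrt2)/\sqrt N.$$
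Add to $A_N\otimes I_{2^j}$ a normalized GUE matrix of size $n$. As $j\to\infty$, the spectral measure of the sum tends to $\tilde\mu_N$. If $q_N$ is continuous at $\alpha$, the eigenvalue of rank $\lceil n\alpha\rceil$ therefore tends to $q_N(\alpha)$, and so does $Y_j$ by Proposition \ref{gauss}. The other values of $\alpha$ follow by monotonicity. $\Box$

\section{A smooth indicator for one eigenvalue}\label{sectheta}

This section is deterministic. We fix $t\geq8$, an integer $m\geq5$ and a number $L\geq1$. Constants depend only on $m$ and $L$. For a Hermitian matrix $B$, set $G=(\ii-B)^{-1}$ and
$$r_i=|G_{ii}|,\qquad Q(B)=\frac1{t^2}\sum_ir_i^2,\qquad\gamma_{ij}(B)=\max\big(\sqrt{r_ir_j},|G_{ij}|,|G_{ji}|\big)\in\,]0,1].$$
Since $GG^*=G^*G=-\Im G$,
\begin{equation}\label{ward}
\sum_j|G_{ij}|^2=\sum_j|G_{ji}|^2=-\Im G_{ii}\leq r_i .
\end{equation}
In particular $\sum_j|G_{ij}|^4\leq r_i^2$, and hence
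\begin{equation}\label{gamma4}
\sum_{i,j}\gamma_{ij}^4\leq t^4Q(Q+2).
\end{equation}

\begin{lemme}\label{stab}
Let $B'=B+V_e(w)$. Then $|\sqrt{Q(B')}-\sqrt{Q(B)}|\leq1$. If moreover $|w|\gamma_e(B)\leq1/4$, then $\gamma_e(B')\leq4\gamma_e(B)$.
\end{lemme}

\noindent{\bf Proof of Lemma \ref{stab}:}
The difference $G'-G=GV_e(w)G'$ of the two resolvents has rank at most $2$ and norm at most $2$. So $\Vert G'-G\Vert_2\leq t$, which gives the first claim.

Let $e=(i,j)$ with $i<j$, and let $g,g',v$ be the $2\times2$ blocks of $G,G',V_e(w)$ on $\{i,j\}$. Put $\Lambda={\rm diag}(d,1/d)$ with $d^4=r_j/r_i$. Then $\Vert\Lambda g\Lambda\Vert\leq2\gamma_e(B)$ and $\Lambda v\Lambda=v$, so that
$$\Lambda g'\Lambda=\Lambda g\Lambda+(\Lambda g\Lambda)v(\Lambda g'\Lambda).$$
It follows that $\gamma_e(B')\leq\Vert\Lambda g'\Lambda\Vert\leq4\gamma_e(B)$. For $i=j$, the same argument applies with scalars and $\Lambda=1$. $\Box$

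\medskip
For an array $u=(u_{e,l})$, $1\leq l\leq m$, define the norm
\begin{align*}
[u]_B=\max_{e,l}\frac{|u_{e,l}|}{\gamma_e(B)^l}&+\Big(\sum_e|u_{e,1}|^2\Big)^{1/2}+\frac1t\Big(\sum_e|u_{e,2}|^2\Big)^{1/2}\\
&+\frac1{t^2}\sum_e|u_{e,3}|+\frac1{t^3}\sum_e|u_{e,4}| .
\end{align*}
For a function $F$, we write $[F]_B$ for the norm of the array $(|\partial_e^lF(B)|)$. The following estimates are proved in the Appendix.

\begin{lemme}\label{deriv}
Assume that $Q(B)\leq L+1$.
\begin{itemize}
\item[(i)] Let $\varphi$ be a real function such that $\varphi'$ is of class $\mathcal C^{m+1}$ and is supported in a compact set $I\subset[0,1]$. If $B$ has at most $n$ eigenvalues in $I$, where $n\geq1/2$, then $[\Tr\varphi]_B\leq C\Vert\varphi'\Vert_{\mathcal C^{m+1}}\sqrt n$.
\item[(ii)] $[Q]_B\leq C$.
\end{itemize}
\end{lemme}

Let $\kappa=2m+4$. Let $f$ be the distribution function of the probability density proportional to $(y(1-y))^\kappa$ on $[0,1]$, and let $h=f(1-f)$. Fix a smooth function $\chi:\R\to[0,1]$ equal to $1$ on $]-\infty,-1]$ and to $0$ on $[1,\infty[$. Given a rank $k$, define
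$$F(B)=\Tr f(B)-k+\tfrac12,\qquad n(B)=\tfrac12+\Tr h(B),$$
$$\Theta(B)=\chi\Big(\frac{F(B)}{n(B)}\Big)\,\chi\big(Q(B)-L\big).$$
The division by $n(B)$ is what allows an isolated eigenvalue and an eigenvalue in a dense part of the spectrum to be treated together.

\begin{proposition}\label{theta}
For every Hermitian matrix $B$, we have $[\Theta]_B\leq C$ and
\begin{equation}\label{sandwich}
\1_{\{\lambda_k(B)\leq0,\ Q(B)\leq L-1\}}\leq\Theta(B)\leq\1_{\{\lambda_k(B)<1,\ Q(B)<L+1\}} .
\end{equation}
\end{proposition}

\noindent{\bf Proof of Proposition \ref{theta}:}
If $\lambda_k\leq0$, then $\Tr f=k-1-\sum_{l<k}(1-f(\lambda_l))\leq k-1-\Tr h$, that is, $F\leq-n$. If $\lambda_k\geq1$, then $\Tr f=k+\sum_{l>k}f(\lambda_l)\geq k+\Tr h$, that is, $F\geq n$. This proves \eqref{sandwich}.

If $Q(B)>L+1$, then $\Theta$ vanishes near $B$. So assume $Q(B)\leq L+1$, and put $n_0=n(B)$. Let $\psi$ be $f'$ or $h'$; it vanishes to order $\kappa$ at $0$ and $1$. A smooth dyadic partition of unity in the variable $y(1-y)$ gives $\psi=\sum_{j\geq0}\psi_j$, where $\psi_j$ is supported in $I_j=\{y:\ 2^{-j-2}\leq y(1-y)\leq2^{-j}\}$ and
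$$\Vert\psi_j\Vert_{\mathcal C^{m+1}}\leq C2^{-j(\kappa-m-1)}.$$
On $I_j$ we have $h\geq c2^{-j(\kappa+1)}$, so $I_j$ contains at most $C2^{j(\kappa+1)}n_0$ eigenvalues of $B$. By Lemma \ref{deriv} (i) and the choice of $\kappa$,
$$[F]_B+[n]_B\leq C\sqrt{n_0}\sum_j2^{-j/2}\leq Cn_0 .$$

Now $\Theta=\Phi(F/n_0,n/n_0,Q)$ with $\Phi(u,v,q)=\chi(u/v)\chi(q-L)$, and the derivatives of $\Phi$ are bounded on $\{v=1\}$. Let $u_{e,l}$ be the sum of the quantities $|\partial_e^l\cdot|$ at $B$ for the three arguments of $\Phi$, so that $[u]_B\leq C$. By the chain rule, $|\partial_e^l\Theta|$ is at most a constant times a sum of products $u_{e,l_1}\cdots u_{e,l_s}$ with $l_1+\cdots+l_s=l$. Hence $|\partial_e^l\Theta|\leq C\gamma_e^l$. Since all the $u_{e,l}$ are bounded, we also get
\begin{gather*}
|\partial_e\Theta|\leq Cu_{e,1},\qquad|\partial^2_e\Theta|\leq C(u_{e,2}+u_{e,1}),\\
|\partial_e^3\Theta|\leq C(u_{e,3}+u_{e,2}^2+u_{e,1}^2),\qquad|\partial_e^4\Theta|\leq C(u_{e,4}+u_{e,3}+u_{e,2}^2+u_{e,1}^2).
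\end{gather*}
Summing over $e$ gives $[\Theta]_B\leq C$. $\Box$

\medskip
Set $\Gamma_e(B)=\gamma_e(B)$ if $\sqrt{Q(B)}\leq\sqrt{L+1}+1$, and $\Gamma_e(B)=0$ otherwise.

\begin{lemme}\label{taylor}
\begin{itemize}
\item[(i)] Let $1\leq l<m$. For all $B$, $e$ and $w$, the function $\Theta(B+V_e(w))$ differs from its Taylor polynomial of degree $l$ at $w=0$ by at most
$$C(\Gamma_e(B)|w|)^l\min(1,\Gamma_e(B)|w|).$$
\item[(ii)] For each $e$, let $B_e=B+V_e(w_e)$ with $|w_e|\leq2/t$. Then
$$\big[(|\partial_e^l\Theta(B_e)|)_{e,l}\big]_B\leq C,\qquad\sum_e\Gamma_e(B_e)^4\leq Ct^4\min(1,Q(B)).$$
\end{itemize}
\end{lemme}

\noindent{\bf Proof of Lemma \ref{taylor}:}
(i) If $\Gamma_e(B)=0$, the function vanishes identically by Lemma \ref{stab}. Otherwise, if $\gamma_e(B)|w|\leq1/4$, Lemma \ref{stab} and Proposition \ref{theta} bound the derivative of order $l+1$ by $C\gamma_e(B)^{l+1}$ on the segment $[0,w]$. If $\gamma_e(B)|w|>1/4$, then $\Theta$ and each term of the polynomial are bounded by $C(\gamma_e(B)|w|)^l$.

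(ii) If $\sqrt{Q(B)}>\sqrt{L+1}+2$, all the quantities vanish. Otherwise $\sum_e\gamma_e(B)^4\leq Ct^4\min(1,Q(B))$ by \eqref{gamma4}. As $2/t\leq1/4$, Lemma \ref{stab} gives the second bound. Let $u_{e,l}$ be the supremum of $|\partial_e^l\Theta(B+V_e(w))|$ over $|w|\leq2/t$. Then $u_{e,l}\leq C\gamma_e(B)^l$ for $l\leq m$, and
$$u_{e,l}\leq|\partial_e^l\Theta(B)|+Cu_{e,l+1}/t\qquad(l\leq4).$$
From $\sum u_{e,5}\leq Ct^4$ we get successively $\sum u_{e,4}\leq Ct^3$ and $\sum u_{e,3}\leq Ct^2$. From $\sum u_{e,3}^2\leq Ct^4$ we get $\sum u_{e,2}^2\leq Ct^2$ and $\sum u_{e,1}^2\leq C$. $\Box$

\section{From Gaussian to general entries}\label{seccomp}

Given a Wigner matrix $W$ and $x\in\R$, we apply the preceding section to
$$B=B_x(W)=\frac1t\big(W+\sqrt NA_N-x\big).$$
Let $B^e=B-V_e(W_e/t)$, which is independent of $W_e$, and write
$$a_{e,l}=|\partial_e^l\Theta(B^e)|,\qquad\Gamma_e=\Gamma_e(B^e),\qquad\iota_e=\1_{\{|W_e|\leq2\}}.$$
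Lemma \ref{taylor} (ii), with $w_e=-\iota_eW_e/t$, gives the deterministic bounds
\begin{equation}\label{sums}
\sum_e\iota_e\Big(a_{e,1}^2+\frac{a_{e,2}^2}{t^2}+\frac{a_{e,3}}{t^2}+\frac{a_{e,4}}{t^3}\Big)\leq C,\qquad\sum_e\iota_e\Gamma_e^4\leq Ct^4\min(1,Q(B)).
\end{equation}
The variable $\iota_e$ is independent of $B^e$, and $\E\iota_e\geq1/2$. Hence \eqref{sums} also holds in expectation without the factors $\iota_e$.

\begin{lemme}\label{Qgauss}
There is a universal $L_0\geq1$ such that $\PP(Q(B)>L_0-1)\leq e^{-t^2/16}$ whenever $W$ is Gaussian.
\end{lemme}

\noindent{\bf Proof of Lemma \ref{Qgauss}:}
Put $s_i=-\Im G_{ii}$ and $Y_i=\Im(1/G_{ii})=s_i/r_i^2$. By \eqref{ward}, $|\partial_UG_{ii}|\leq\Vert U\Vert s_i$. So $\log r_i$ and $\log s_i$ are $\sqrt2/t$-Lipschitz functions of the variables $g_u$ of \eqref{series}. Gaussian concentration and Jensen's inequality give
$$\E r_i^2\;\E Y_i\leq C\exp\big(\E\log r_i^2+\E\log Y_i\big)\leq C\,\E s_i .$$
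Let $G^{(i)}$ be the resolvent of $B$ with row and column $i$ deleted, and let $v$ be the deleted column without its diagonal entry. By Schur's formula, $Y_i=1-v^*(\Im G^{(i)})v$. The vector $v$ is independent of $G^{(i)}$, and $\E vv^*\geq t^{-2}I$. Moreover $|\Tr G-\Tr G^{(i)}|=|(G^2)_{ii}/G_{ii}|\leq1$. Thus
$$\E Y_i\geq1+t^{-2}\Big(\sum_j\E s_j-1\Big)\geq t^{-2}\sum_j\E s_j .$$
Summing the resulting bounds on $\E r_i^2$, we get $\E Q\leq C$, and so $\E\log Q\leq\log C$. Since $\log Q$ is $2\sqrt2/t$-Lipschitz, it exceeds its mean by $1$ with probability at most $e^{-t^2/16}$. $\Box$

\medskip
In the next two propositions $m=5$ and $L=L_0$, so that all constants are universal. We put
$$\mathcal E(t)=\max_e\E\big[|W_e|^4\min(1,|W_e|/t)\big].$$
For $t\geq1$ we have $\mathcal E(t)\geq c/t$, because $\E|W_{12}|^2=1$. Consequently
\begin{equation}\label{mom}
\E|W_e|^3+\E|W_e|^4\leq Ct\,\mathcal E(t).
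\end{equation}

\begin{proposition}\label{lind}
If $t\geq8$ and $x\geq\sqrt Ny_k+t$, then $1-\E\Theta(B)\leq C\mathcal E(t)$.
\end{proposition}

\noindent{\bf Proof of Proposition \ref{lind}:}
Let $Z$ be an independent Gaussian Wigner matrix whose entries have the same covariances in $\R^2$ as those of $W$. By \eqref{sandwich}, Proposition \ref{gauss} and Lemma \ref{Qgauss},
$$1-\E\Theta(B_x(Z))\leq3e^{-t^2/16}\leq C\mathcal E(t).$$
For $0\leq s\leq1$, let $W^s$ be the Wigner matrix whose entries are, independently, $W_e$ with probability $s$ and $Z_e$ with probability $1-s$. With $B^e$ built from $W^s$,
\begin{equation}\label{interp}
\frac d{ds}\E\Theta(B_x(W^s))=\sum_e\E\Big[\Theta\big(B^e+V_e(W_e/t)\big)-\Theta\big(B^e+V_e(Z_e/t)\big)\Big].
\end{equation}
Apply Lemma \ref{taylor} (i) with $l=4$. The terms of degree at most $2$ cancel. By \eqref{mom} and the boundedness of the moments of $Z_e$, the other terms are at most
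$$C\mathcal E(t)\sum_e\E\Big[\frac{a_{e,3}}{t^2}+\frac{a_{e,4}}{t^3}+\frac{\Gamma_e^4}{t^4}\Big].$$
This is at most $C\mathcal E(t)$ by \eqref{sums} applied to $W^s$. $\Box$

\medskip
We now consider, for $b\geq1$, the condition
\begin{equation}\label{Hb}
\max_e\E\big[|W_e|^5e^{|W_e|^2/b^2}\big]\leq b .
\end{equation}
If $\E e^{|W_e|^2/K^2}\leq2$ for all $e$, it holds with $b=CK^5$. The form \eqref{Hb} is the one needed for truncated entries.

\begin{proposition}\label{entropy}
Assume \eqref{Hb}. If $t\geq Cb$ and $x\geq\sqrt Ny_k+t$, then $\PP(\Theta(B)=0)\leq e^{-ct^2/b^2}$.
\end{proposition}

\noindent{\bf Proof of Proposition \ref{entropy}:}
Since $\mathcal E(t)\leq b/t$, Proposition \ref{lind} gives $\E\Theta\geq1/2$. Using $|w|\leq be^{|w|^2/2b^2}$, we also deduce from \eqref{Hb} that
\begin{equation}\label{Hb2}
\E e^{|W_e|^2/b^2}\leq4,\qquad\E\big[|W_e|^le^{|W_e|^2/2b^2}\big]\leq Cb^2\quad(l=2,4,6).
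\end{equation}
Let $0<\lambda\leq c_0t^2/b^2$, where $c_0$ is a small constant, and let $Y=-\lambda\Theta(B)$. We write $\Ent(X)=\E X\log X-\E X\log\E X$, and we denote by $\E_e$ and $\Ent_e$ the expectation and entropy in $W_e$ alone. By tensorization, $\Ent(e^Y)\leq\sum_e\E\,\Ent_e(e^Y)$.

Fix $e$ and all the other entries. Put $Y_0=-\lambda\Theta(B^e)$, $\vartheta=Y-Y_0$ and $\beta=\lambda a_{e,1}/t$. Lemma \ref{taylor} (i), with $l=1$ and $l=2$, gives for $c_0$ small
\begin{align}
|\vartheta|&\leq\beta|W_e|+\frac{|W_e|^2}{4b^2}\leq\beta^2b^2+\frac{|W_e|^2}{2b^2},\label{th1}\\
|\vartheta|&\leq C\lambda\Big(\frac{a_{e,1}|W_e|}t+\frac{a_{e,2}|W_e|^2}{t^2}+\frac{\Gamma_e^3|W_e|^3}{t^3}\Big).\label{th2}
\end{align}

\noindent{\it Case 1: $\beta b\leq1$.} The variational formula for the entropy gives
$$\Ent_e(e^Y)\leq e^{Y_0}\E_e[\vartheta e^\vartheta-e^\vartheta+1]\leq e^{Y_0}\E_e[\vartheta^2e^{|\vartheta|}].$$
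When $\iota_e=1$ we have $|\vartheta|\leq3$, so $e^{Y_0}\leq C\E_e[\iota_ee^Y]$. By \eqref{Hb2}, \eqref{th1} and \eqref{th2},
$$\Ent_e(e^Y)\leq\frac{C\lambda^2b^2}{t^2}\,\E_e\Big[\iota_e\Big(a_{e,1}^2+\frac{a_{e,2}^2}{t^2}+\frac{\Gamma_e^4}{t^4}\Big)e^Y\Big].$$

\noindent{\it Case 2: $\beta b>1$.} Let $\pi$ be the law of $W_e$ tilted by $e^\vartheta$. Its relative entropy is $\mathcal H=\Ent_e(e^Y)/\E_ee^Y$, which is finite. The entropy inequality and Jensen's inequality give
$$\frac{\E_\pi|W_e|^2}{b^2}\leq\mathcal H+\log4,\qquad
\mathcal H\leq\E_\pi\vartheta-\E_e\vartheta\leq2\beta^2b^2+\frac{\E_\pi|W_e|^2}{2b^2}+1 .$$
Hence $\mathcal H\leq8\beta^2b^2$ and $\E_\pi|W_e|^2\leq10\beta^2b^4$. Since $|\partial_e^2\Theta|\leq C$ everywhere,
$$a_{e,1}^2\leq2\E_\pi|\partial_e\Theta(B)|^2+\frac{C}{t^2}\E_\pi|W_e|^2\leq2\E_\pi|\partial_e\Theta(B)|^2+Cc_0^2a_{e,1}^2 .$$
For $c_0$ small, the last term is absorbed in the left-hand side. The bound on $\mathcal H$ then reads
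$$\Ent_e(e^Y)\leq\frac{C\lambda^2b^2}{t^2}\,\E_e\big[|\partial_e\Theta(B)|^2e^Y\big].$$

We add the bounds of the two cases and sum over $e$. By \eqref{sums} and Proposition \ref{theta}, $\Ent(e^Y)\leq C\lambda^2b^2t^{-2}\E e^Y$. This says that the derivative of $\lambda^{-1}\log\E e^{-\lambda\Theta}$ is at most $Cb^2/t^2$. Integrating from $0$ (Herbst's argument), we obtain
$$\PP(\Theta=0)\leq\E e^{-\lambda\Theta}\leq\exp\big(-\lambda/2+C\lambda^2b^2/t^2\big).$$
It remains to take for $\lambda$ a small multiple of $t^2/b^2$. $\Box$

\section{Location of the eigenvalues}\label{secmain}

We can now prove the main result.

\begin{theoreme}\label{main}
There are universal constants $C,c>0$ such that the following holds for every $N\geq2$, every Wigner matrix $W_N$, every Hermitian matrix $A_N$, every $k$ and every $t\geq1$.
\begin{itemize}
\item[1)] $\displaystyle\PP(\sqrt ND_k>t)\leq C\max_e\E\big[|W_e|^4\min(1,|W_e|/t)\big]$.
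\item[2)] Under \eqref{Hb}, $\PP(\sqrt ND_k>t)\leq Ce^{-ct^2/b^2}$. Consequently,
$$\PP(\sqrt N\Delta_N>t)\leq CNe^{-ct^2/b^2}.$$
\end{itemize}
\end{theoreme}

\noindent{\bf Proof of Theorem \ref{main}:}
Let $t\geq8$ and $x=\sqrt Ny_k+t$. If $\sqrt N(\lambda_k(M_N)-y_k)\geq2t$, then $\lambda_k(B)\geq1$ and $\Theta(B)=0$. Propositions \ref{lind} and \ref{entropy} bound the probability of this event. Deviations on the other side are handled by replacing $(W_N,A_N,k)$ with $(-W_N,-A_N,N+1-k)$. By Corollary \ref{quant},
$$\sqrt ND_k\leq\sqrt N|\lambda_k(M_N)-y_k|+3 .$$
Thus $\PP(\sqrt ND_k>3t)\leq C\mathcal E(t)\leq3C\mathcal E(3t)$. Under \eqref{Hb} and for $t\geq Cb$, the same probability is at most $2e^{-ct^2/b^2}$. For the remaining values of $t$, the statements are trivial once $C$ is large enough. $\Box$

\medskip
From now on, we work under the following assumption, and constants may depend on the laws of the entries.
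\begin{itemize}
\item[\bf(I)] The Wigner matrices $W_N$ are the upper left corners of one infinite array. The entries above the diagonal are copies of a variable $\xi$. The diagonal entries are identically distributed, and $\PP(|W_{11}|>2y)\leq\PP(|\xi|>y)$ for all $y>0$.
\end{itemize}
This covers the model of \cite{CDFF} and its real symmetric analogue.

\begin{theoreme}\label{poly}
Assume (I) and $\E|\xi|^p<\infty$, where $p\geq4$. There is a constant $C$, depending only on $p$ and on the laws of the entries, such that for all $N$, $A_N$, $k$ and $t\geq1$,
$$\PP(\sqrt ND_k>t)\leq Ct^{4-p},\qquad\PP(\sqrt N\Delta_N>t)\leq CNt^{2-p}.$$
In particular, $\Delta_N=O(N^{\frac1{p-2}-\frac12})$ in probability.
\end{theoreme}

\noindent{\bf Proof of Theorem \ref{poly}:}
As before, it suffices to bound the upper deviations from the $y_k$, for large $t$. Let $l=\lfloor p\rfloor$. The mean of an integrable random vector is a finite convex combination of its values. Hence there are finitely supported laws with the same mixed moments, up to order $l$, as $(\Re\xi,\Im\xi)$ and as $W_{11}$. Let $Z$ be an independent Wigner matrix with these laws. It satisfies \eqref{Hb} with a fixed $b$.

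Build $\Theta$ with $m=l+1$ and $L=L_0+2$, and let $x\geq\sqrt Ny_k+2t$. If $\Theta(B_x(Z))<1$, then $\lambda_k(B_{x-t}(Z))>1$ or $Q(B_x(Z))>L_0+1$. By \eqref{sandwich} and Proposition \ref{entropy}, applied at $x-t$ and at $x$, this has probability at most $2e^{-ct^2}$.

We now use \eqref{interp} and Lemma \ref{taylor} (i). The Taylor polynomials cancel, and the remainder is at most $C(\Gamma_e|w|)^p\leq C\Gamma_e^4|w|^p$. By \eqref{sums},
\begin{equation}\label{window}
\PP\big(\sqrt N\lambda_k(M_N)\geq x+t\big)\leq2e^{-ct^2}+Ct^{4-p}\int_0^1\E\min\big(1,Q(B_x(W^s))\big)\,ds .
\end{equation}
This proves the first bound.

For the second, let $x_k$ be the smallest point of $t\mathbb Z$ which is at least $\sqrt Ny_k+2t$. For each $x\in\{x_1,\ldots,x_N\}$, let $k(x)$ be the smallest $k$ with $x_k=x$. If $\sqrt N(\lambda_k(M_N)-y_k)\geq4t$ for some $k$, then $\sqrt N\lambda_{k(x)}(M_N)\geq x+t$ for $x=x_k$. So it suffices to sum \eqref{window} over at most $N$ distinct points of $t\mathbb Z$. For any Hermitian matrix $W$,
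$$\sum_{x\in t\mathbb Z}Q(B_x(W))\leq\frac1{t^2}\sum_{j\in\mathbb Z}\Tr\big(1+(B_0(W)-j)^2\big)^{-1}\leq\frac{CN}{t^2}.$$
The sum is thus at most $2Ne^{-ct^2}+CNt^{2-p}$. $\Box$

\medskip
To see that these bounds are sharp, we use deformations which split $W_N$ into blocks. We write $W_I$ for the principal submatrix of $W_N$ indexed by $I$.

\begin{lemme}\label{blocks}
Fix a partition of $\{1,\ldots,N\}$. Let $\Lambda$ be a real diagonal matrix which is constant on each block $I$, with distinct values $d_I$. Let $k_I$ and $k_I'$ be the first and last ranks of $d_I$ among the eigenvalues of $\Lambda$. For $A_N=R\Lambda$, every block $I$ and every value of $W_N$,
$$\liminf_{R\to\infty}\sqrt N\max(D_{k_I},D_{k'_I})\geq\Vert W_I\Vert-3\sqrt{|I|}.$$
\end{lemme}

\noindent{\bf Proof of Lemma \ref{blocks}:}
By first order perturbation theory, the numbers $\lambda_k(M_N)-Rd_I$, $k_I\leq k\leq k_I'$, tend to the eigenvalues of $W_I/\sqrt N$. For large $R$, the points $Rd_I\pm2\sqrt{|I|/N}$ belong to $\mathcal O_{\mu_{A_N}}$, and their images under $H_{\mu_{A_N}}$ are $Rd_I\pm\frac52\sqrt{|I|/N}+o(1)$. By \eqref{mass}, $q_N(\alpha)$ lies between these images when $k_I-1<N\alpha<k'_I$. $\Box$

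\medskip
Given a partition for each $N$, we can choose $R=R_N$ so large that
\begin{equation}\label{asblocks}
\sqrt N\Delta_N\geq\max_I\big(\Vert W_I\Vert-4\sqrt{|I|}\big)
\end{equation}
with probability at least $1-2^{-N}$, and hence almost surely for all large $N$.

\begin{proposition}\label{lower}
Assume (I).
\begin{itemize}
\item[a)] For $2\leq t\leq\sqrt N$,
\begin{align*}
\sup_{A_N,k}\PP(\sqrt ND_k>t)&\geq c\min\big(1,t^4\,\PP(|\xi|>4t)\big),\\
\sup_{A_N}\PP(\sqrt N\Delta_N>t)&\geq c\min\big(1,Nt^2\,\PP(|\xi|>4t)\big).
\end{align*}
\item[b)] Whatever the law of $\xi$, there is a sequence $(A_N)$ such that, almost surely, $\liminf_N\sqrt{N/\log N}\,\Delta_N>0$.
\end{itemize}
\end{proposition}

Taking $\PP(|\xi|>y)$ of order $y^{-p}(\log y)^{-2}$ in a), we see that none of the exponents in Theorem \ref{poly} can be improved.

\medskip
\noindent{\bf Proof of Proposition \ref{lower}:}
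a) Take as many blocks of size $\lfloor t^2\rfloor$ as possible. Each contains at least $ct^4$ independent copies of $\xi$, and together they contain at least $cNt^2$. If one of the entries of $W_I$ exceeds $4t$ in modulus, then $\Vert W_I\Vert-3\sqrt{|I|}>t$. Lemma \ref{blocks} and Fatou's lemma give both claims.

b) Choose $\omega$ with $|\omega|=1$ and $0<\delta<1$ such that $\PP(\Re(\omega\xi)>\delta)\geq\delta$. Take blocks of $2n$ consecutive indices, where $n$ is the largest integer with $\delta^{n^2}\geq N^{-1/2}$; it is of order $\sqrt{\log N}$. With probability at least $N^{-1/2}$, all the entries of the upper right $n\times n$ corner of a given block satisfy $\Re(\omega W_e)>\delta$, and then $\Vert W_I\Vert\geq\delta n$. The blocks are independent, so almost surely this happens in some block for all large $N$. We conclude by \eqref{asblocks}. $\Box$

\section{Convergence of eigenvalues and spiked models}\label{secconv}

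\begin{theoreme}\label{iff}
Assume (I). Let $p\geq4$ and $0<a\leq2$.
\begin{itemize}
\item[1)] The family of all the variables $\sqrt ND_k$, as $N$, $A_N$ and $k$ vary, is tight if and only if $\E|\xi|^4<\infty$.
\item[2)] $\Delta_N=o(N^{2/p-1/2})$ almost surely for each sequence $(A_N)$ if and only if $\E|\xi|^p<\infty$.
\item[3)] $\Delta_N=O((\log N)^{1/a}N^{-1/2})$ almost surely for each sequence $(A_N)$ if and only if $\E e^{c|\xi|^a}<\infty$ for some $c>0$.
\item[4)] $\Delta_N\to0$ in probability for each sequence $(A_N)$ if and only if $y^4\PP(|\xi|>y)\to0$ as $y\to\infty$.
\end{itemize}
\end{theoreme}

The conditions in 4), and in 2) for $p=4$, are the classical ones for the convergence of the norm when $A_N=0$ \cite{BY}. A Poincar\'e inequality implies an exponential moment, so the setting of \cite{CDFF} falls under 3) with $a=1$.

\medskip
\noindent{\bf Proof of Theorem \ref{iff}:}\\
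{\it Step 1: sufficiency.} For 1), apply Theorem \ref{main} 1) and dominated convergence. For the other statements, we truncate at a level $u=u_N\to\infty$. Let $W^{\leq}$ have entries $W_e\1_{\{|W_e|\leq u\}}$. Let $W'$ be obtained by centering these entries and dividing the off-diagonal ones by their standard deviation $\sigma_N$, which tends to $1$. Then $W'$ is a Wigner matrix, and $|W'_e|\leq2(|W_e^\leq|+1)$ for large $N$.

In each case below, $W'$ satisfies \eqref{Hb} with $b=O(N^{3/8})$. By Theorem \ref{main} 2) and the Borel--Cantelli lemma, almost surely for large $N$, the quantity $\sqrt N\Delta_N$ associated with $W'$ is at most $Cb\sqrt{\log N}$. For the same reason, with $A_N=0$, the off-diagonal part of $W'$ has norm at most $3\sqrt N$. Therefore
$$\Vert W^\leq-W'\Vert\leq\delta_N:=3\sqrt N(1-\sigma_N)+N\max_e\E\big[|W_e|\1_{\{|W_e|>u\}}\big],$$
where $1-\sigma_N\leq2\E[|\xi|^2\1_{\{|\xi|>u\}}]$. By Weyl's inequality, almost surely for large $N$,
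\begin{equation}\label{trunc}
\sqrt N\Delta_N\leq\Vert W_N-W^\leq\Vert+\delta_N+Cb\sqrt{\log N}.
\end{equation}

For 3), take $u=C(\log N)^{1/a}$ with $C$ large. Then $\delta_N\to0$, and almost surely $W_N=W^\leq$ for large $N$. Since $|W_e^\leq|^2\leq u^{2-a}|W_e|^a$, condition \eqref{Hb} holds with $b^2=C'u^{2-a}$ for $C'$ large. Then $b\sqrt{\log N}=O((\log N)^{1/a})$, as required.

For 2), and for 4) with $p=4$, we have $\PP(|W_e|>y)\leq Cy^{-p}$. Take $u=N^{3/(2p)}$. Then $\E|W'_e|^5\leq Cu$, so \eqref{Hb} holds with $b=Cu$. Also $\delta_N\leq C(\sqrt Nu^{2-p}+Nu^{1-p})\to0$. The probability that some row contains five entries larger than $u$ is at most $N(CNu^{-p})^5=O(N^{-3/2})$. So almost surely $\Vert W_N-W^\leq\Vert\leq4\max_e|W_e|$ for large $N$, and \eqref{trunc} becomes
$$\sqrt N\Delta_N\leq4\max_e|W_e|+o(N^{2/p}).$$
The maximum is $o(N^{2/p})$ almost surely if $\E|\xi|^p<\infty$, because then $\sum_jj\,\PP(|\xi|>\delta j^{2/p})<\infty$ for all $\delta>0$. It is $o(\sqrt N)$ in probability under the condition of 4).

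\medskip
\noindent{\it Step 2: necessity in 2), 3) and 4).} The complete graph on $\{1,\ldots,2^n\}$ is the union of $2^n-1$ perfect matchings. For $N=2^n+d$ with $1\leq d<2^n$, use the partition given by the $d$-th matching, completed by singletons. By \eqref{asblocks}, there is a sequence $(A_N)$ such that, almost surely for large $n$,
$$\max_{i<j\leq2^n}|W_{ij}|\leq6+\max_{2^n<N<2^{n+1}}\sqrt N\Delta_N .$$
By the second Borel--Cantelli lemma, the rate in 2) forces $\sum_jj\,\PP(|\xi|>j^{2/p})<\infty$. Likewise the rate in 3) forces $\sum_jj\,\PP(|\xi|>K(\log j)^{1/a})<\infty$ for some $K$. These give the stated moment conditions. For 4), take $A_N=0$. Then $\PP(\max_e|W_e|>3\sqrt N)\to0$, so that $N^2\PP(|\xi|>3\sqrt N)\to0$.

\medskip
\noindent{\it Step 3: necessity in 1).} Assume tightness. The choice $A_N=0$ shows that $\Vert W_N\Vert/\sqrt N\to2$ in probability. Now take $A_N=10E_{11}$ and $\rho_N=q_N(\frac1{2N})$. Then $\lambda=\lambda_1(M_N)=\rho_N+O(N^{-1/2})$ in probability, and $7\leq\rho_N\leq13$ for large $N$.

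Let $X$ be $W_N/\sqrt N$ with its first row and column deleted, and let $w=(W_{j1})_{j\geq2}$. Put $R=(\rho_N-X)^{-1}$ if $\Vert X\Vert\leq3$, and $R=I/4$ otherwise. The matrix $R$ is independent of $w$, and $\frac1{16}\leq R\leq\frac14$. With probability tending to one, Schur's formula gives
$$\lambda-10-W_{11}/\sqrt N=N^{-1}w^*(\lambda-X)^{-1}w .$$
Hence $N^{-1}w^*Rw=\rho_N-10+O(N^{-1/2})$ in probability. The off-diagonal part of $w^*Rw$ has second moment at most $2\E\Vert R\Vert_2^2\leq N$. So $S_N=N^{-1/2}\sum_jR_{jj}|w_j|^2$ is tight up to a deterministic centering.

Let $\phi$ be the characteristic function of $|\xi|^2$. If $\E|\xi|^4=\infty$, Fatou's lemma gives $(1-|\phi(v)|^2)/v^2\to\infty$ as $v\to0$. Then, for each $s\neq0$,
$$|\E e^{\ii sS_N}|\leq\sup_{1/16\leq v\leq1/4}|\phi(sv/\sqrt N)|^{N-1}\longrightarrow0,$$
which contradicts tightness. $\Box$

\medskip
We finally return to spiked models. For $\theta\notin\supp(\nu)$, let $\mathcal O_\theta$ be the intersection of $\mathcal O_\nu$ with the connected component of $\R\setminus\supp(\nu)$ containing $\theta$. Since $H'_\nu$ is concave on this component, $\mathcal O_\theta$ is an open interval, possibly empty.

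\begin{theoreme}\label{spikes}
Assume (I) and $\E|\xi|^4<\infty$. Suppose that $\mu_{A_N}$ converges weakly to a compactly supported probability measure $\nu$. Let $(k_N)$ be ranks such that $\lambda_{k_N}(A_N)\to\theta\in\R\setminus\supp(\nu)$. Then $\lambda_{k_N}(M_N)$ converges almost surely, and its limit is:
\begin{itemize}
\item[1)] $H_\nu(\theta)$, if $\theta\in\mathcal O_\theta$;
\item[2)] $H_\nu(\theta^*)$, where $\theta^*$ is the endpoint of $\mathcal O_\theta$ nearest to $\theta$, if $\theta\notin\mathcal O_\theta\neq\emptyset$;
\item[3)] the unique $x$ with $(\mu_{sc}\boxplus\nu)(]x,\infty[)=\nu(]\theta,\infty[)$, if $\mathcal O_\theta=\emptyset$.
\end{itemize}
\end{theoreme}

These are the three cases of \cite[Theorem 8.1]{CDFF}. Here nothing is assumed about the number, the size or the multiplicities of the other spikes.

\medskip
\noindent{\bf Proof of Theorem \ref{spikes}:}
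Let $u\in\mathcal O_\nu$ and let $\delta>0$ be small. Define $A'_N\geq A_N$ by raising to $u+\delta$ the eigenvalues of $A_N$ which lie in $]u-\delta,u+\delta[$. Then $\mu_{A'_N}\to\nu$, and $H_N=H_{\mu_{A'_N}}$ satisfies $H_N(u)\to H_\nu(u)$ and $H'_N(u)\to H'_\nu(u)>0$. So \eqref{mass} holds at $u$ for $\mu_{A_N'}$ when $N$ is large. Passing to the limit, it also holds for $\nu$.

If $u>\theta$ and $\delta<u-\theta$, then $A'_N$ eventually has fewer than $k_N$ eigenvalues above $u$. By \eqref{mass}, the quantiles of $\mu_{sc}\boxplus\mu_{A'_N}$ of level $\alpha>(k_N-1)/N$ are at most $H_N(u)$. We apply Theorem \ref{iff} 2) to $(A'_N)$ with $p=4$, and use $A_N\leq A'_N$. Together with the symmetric argument, this gives for each $u\in\mathcal O_\nu$, almost surely,
\begin{equation}\label{squeeze}
\begin{aligned}
\limsup_N\lambda_{k_N}(M_N)&\leq H_\nu(u)\quad\text{if }u>\theta,\\
\liminf_N\lambda_{k_N}(M_N)&\geq H_\nu(u)\quad\text{if }u<\theta.
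\end{aligned}
\end{equation}
Case 1) follows.

Next, $k_N/N\to\alpha=\nu(]\theta,\infty[)$. The set $J=\{x:\ (\mu_{sc}\boxplus\nu)(]x,\infty[)=\alpha\}$ is a nonempty closed interval. Since $\Delta_N\to0$ and $\tilde\mu_N\to\mu_{sc}\boxplus\nu$, almost surely all the limit points of $\lambda_{k_N}(M_N)$ lie between $\inf J$ and $\sup J$. By Proposition \ref{biane} and \eqref{mass} for $\nu$, the interior of $J$ is $H_\nu(\mathcal O_\theta)$. In case 3), $J$ is therefore a single point, which is the limit. In case 2), suppose for instance that $\theta\leq\theta^*=\inf\mathcal O_\theta$. Then $\inf J=H_\nu(\theta^*)$, and we conclude by letting $u$ decrease to $\theta^*$ along a sequence in \eqref{squeeze}. $\Box$

\section{Appendix}

We prove Lemma \ref{deriv}. Throughout, $Q(B)\leq L+1$, so that $\sum_ir_i^2\leq Ct^2$ and $\sum_{i,j}\gamma_{ij}^4\leq Ct^4$. We call a matrix $T$ \emph{dominated} if, for all $i,j$,
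$$|T_{ij}|\leq\gamma_{ij},\qquad\sum_j|T_{ij}|^2\leq r_i,\qquad\sum_j|T_{ji}|^2\leq r_i .$$
Note that $\gamma_{ii}=r_i$. By \eqref{ward}, $G$ is dominated, and so is $GYG$ whenever $\Vert Y\Vert\leq1$. The dominated matrices form a convex set.

\begin{lemme}\label{trace}
Let $n\geq1/2$. For each $l\leq m$, let $T_1,\ldots,T_l$ be dominated matrices, which may depend on $l$, with $\Vert T_1\Vert\leq1$ and $\Vert T_1\Vert_1\leq n$. Then the array
$$u_{e,l}=\sup_{|w|=1}\big|\Tr\big(V_e(w)T_1\cdots V_e(w)T_l\big)\big|$$
satisfies $[u]_B\leq C\sqrt n$. The bound $u_{e,l}\leq2^l\gamma_e^l$ holds without the assumptions on the norms of $T_1$.
\end{lemme}

\noindent{\bf Proof of Lemma \ref{trace}:}
Let $e=(i,j)$ and $T=T_1$. The trace is a sum of at most $2^l$ terms. Up to a phase, each is a product of one entry of each $T_s$, with indices in $\{i,j\}$. If $i\neq j$, each of $i$ and $j$ occurs $l$ times as an index. So a product contains as many $(i,i)$ entries as $(j,j)$ entries, and this gives $u_{e,l}\leq2^l\gamma_e^l$. The same bound is clear for $i=j$.

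More precisely, up to exchanging $i$ and $j$, each product is bounded by
$$|T_{ij}|\gamma_{ij}^{l-1}\qquad\text{or by}\qquad|T_{ii}|\,r_j\,\gamma_{ij}^{l-2}.$$
The first form covers the case $i=j$. The second occurs only for $i\neq j$ and $l\geq2$. When $l=3$, its factor $\gamma_{ij}$ stands for an off-diagonal entry $T'_{ij}$ or $T'_{ji}$, where $T'$ is $T_2$ or $T_3$. We have
$$\sum_{i,j}|T_{ij}|^2\leq n,\qquad\sum_i|T_{ii}|\leq n,\qquad\sum_{i,j}|T_{ii}|^2r_j^2\leq Cnt^2 .$$
This gives the required sums for $l=1$ and $l=2$. Together with the Cauchy--Schwarz inequality and $\sum\gamma_{ij}^4\leq Ct^4$, it also gives
$$\sum_{i,j}|T_{ij}|\gamma_{ij}^2\leq C\sqrt n\,t^2,\qquad\sum_{i,j}|T_{ii}|r_j\gamma_{ij}^2\leq C\sqrt n\,t^3 .$$
This settles $l=4$ and the first form for $l=3$. For the remaining terms we sum over $j$ first and then use $|T_{ii}|\leq r_i$:
$$\sum_{i,j}|T_{ii}|\,r_j\big(|T'_{ij}|+|T'_{ji}|\big)\leq Ct\sum_i|T_{ii}|\sqrt{r_i}\leq Ct\sum_i|T_{ii}|^{1/2}r_i\leq C\sqrt n\,t^2 .\quad\Box$$

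\noindent{\bf Proof of Lemma \ref{deriv}:}
(i) By the Helffer--Sj\"ostrand formula \cite{Dav}, $\varphi'(x)=\int(z-x)^{-1}\omega(z)\,d^2z$, where $\omega$ is supported in $I+\ii[-1,1]$ and
$$|\omega(z)|\leq C\Vert\varphi'\Vert_{\mathcal C^{m+1}}|\Im z|^m.$$
Put $R=(z-B)^{-1}$ and $V=V_e(w)$. For $1\leq l\leq m$,
$$\frac{d^l}{ds^l}\Tr\varphi(B+sV)_{|s=0}=(l-1)!\int\Tr(VR)^l\,\omega(z)\,d^2z .$$
Let $\Pi$ be the spectral projection of $B$ on $I$, and let $R^\circ=R(1-\Pi)$. The integral of $\Tr(VR^\circ)^l$ against $\omega$ is a linear combination of divided differences of $\varphi'$ at points outside $I$, so it vanishes. By telescoping, $\Tr(VR)^l-\Tr(VR^\circ)^l$ is a sum of $l$ terms
$$\Tr(VR\Pi\,VR_2\cdots VR_l),\qquad R_s\in\{R,R^\circ\}.$$
The identities
$$R=G+G\big[(\ii-z)+(\ii-z)^2R\big]G,\qquad R\Pi=G\big[(\ii-B)^2R\Pi\big]G$$
show that $R$, $R\Pi$ and $R^\circ$ become dominated after multiplication by $c|\Im z|$. Moreover $|\Im z|R\Pi$ has norm at most $1$ and rank at most $n$. By Lemma \ref{trace}, for fixed $z$ the array of these traces has norm at most $C|\Im z|^{-m}\sqrt n$. Integrating against $|\omega|$ proves (i).

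(ii) The derivative of order $s$ of $G$ in the direction $V$ is $G^{[s]}=s!(GV)^sG$. The derivative of order $l$ of $Q$ is therefore
$$\frac1{t^2}\sum_{s=0}^l\binom ls\sum_aG^{[s]}_{aa}\,\overline{G^{[l-s]}_{aa}} .$$
The terms $s=0$ and $s=l$ have modulus $l!\,|\Tr(VT(VG)^{l-1})|$, where $T=t^{-2}G\,{\rm diag}(\overline{G_{aa}})\,G$. This matrix is dominated and has norm at most $1$. By \eqref{ward}, $\Vert T\Vert_1\leq t^{-2}\sum_ar_a^2\leq L+1$. So Lemma \ref{trace} applies to these two terms.

For the other terms, put $d_{e,s}=\sup_{|w|=1}(\sum_a|G^{[s]}_{aa}|^2)^{1/2}$. By duality, $d_{e,s}$ is the supremum of $s!\,|\Tr(VG\Lambda G(VG)^{s-1})|$ over $|w|=1$ and diagonal matrices $\Lambda$ with $\Vert\Lambda\Vert_2\leq1$. The last statement of Lemma \ref{trace} gives $d_{e,s}\leq C\gamma_e^s$. The terms $0<s<l$ thus contribute at most $Ct^{-2}\gamma_e^l$, and there are none for $l=1$. Since $\sum\gamma_e^4\leq Ct^4$, this suffices for every part of $[Q]_B$ except the sum for $l=3$. For that sum we use
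$$\sum_ed_{e,1}^2\leq2\sum_a\sum_{i,j}|G_{ai}|^2|G_{ja}|^2\leq2\sum_ar_a^2\leq Ct^2,$$
which yields $t^{-2}\sum_ed_{e,1}d_{e,2}\leq Ct^{-1}(\sum_e\gamma_e^4)^{1/2}\leq Ct$. $\Box$

\end{document}
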